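\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{Rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Sharp weighted estimates in a half-space\\
for non-divergence parabolic equations\\
without an upper bound on the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1994 N.~Krylov found \cite{Kr94} that the $L_p$-estimate of second derivatives for the equation
\begin{equation}\label{eq}
\partial_tu-a^{ij}(t)D_iD_ju=f
\end{equation}
in $\R^n\times\R$ needs no upper bound on the coefficients. Suppose that the symmetric matrix $A(t)=\{a^{ij}(t)\}$ is locally integrable and
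\begin{equation}\label{low}
A(t)\ge\nu\Id,\qquad \nu=const>0 .
\end{equation}
Then for $1<p,q<\infty$
$$
\|D^2u\|_{p,q}\le C(n,p,q)\,\nu^{-1}\|f\|_{p,q},\qquad
\|f\|_{p,q}=\Big(\int_\R\|f(\cdot,t)\|_{L_p}^q\,dt\Big)^{1/q}.
$$
The case $p=q$ is treated in \cite{Kr94} and, with dimension-free constants, by Krylov and Priola \cite{KP}. For $p\neq q$ and for degenerate or non-integrable coefficients see \cite{KK18,K25,KK26}. These results rest on the invariance of the whole space under translations.

Consider now the Dirichlet problem for (\ref{eq}) in $\R^n_+=\{x_n>0\}$, $n\ge2$. Under the two-sided condition $\nu\Id\le A\le\nu^{-1}\Id$, the estimate
\begin{equation}\label{old}
\|x_n^\mu\partial_tu\|_{p,q}+\|x_n^\mu D^2u\|_{p,q}\le C\|x_n^\mu f\|_{p,q}
\end{equation}
was proved by Krylov \cite{Kr01} for $1<\mu+1/p<2$, and by Kozlov and Nazarov \cite[Theorem 4]{KN} in the optimal range
\begin{equation}\label{full}
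0<\mu+1/p<2 .
\end{equation}
Later work extended such estimates to coefficients depending on $x$ \cite{DK}, to systems \cite{KKL}, and to wedges and cones \cite{KN14,KLS}, keeping the two-sided condition. A change of time and Krylov's argument, applied along the boundary, allow one to multiply $A$ by a positive function and to add a tangential diffusion. Neither device allows $a^{nn}$ or the mixed coefficients $a^{jn}$ to be large compared with the least eigenvalue of $A$. To our knowledge, no uniform estimate was known in that case.

In this paper we determine exactly when the upper bound can be dropped. We prove (Theorems \ref{main} and \ref{sharp}) that the estimate
\begin{equation}\label{est}
\|x_n^\mu D^2u\|_{p,q}\le C\nu^{-1}\|x_n^\mu f\|_{p,q}
\end{equation}
{\em holds with one constant $C=C(n,p,q,\mu)$ for all matrices satisfying {\rm(\ref{low})} if and only if}
\begin{equation}\label{range}
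\max\Big\{0,\ 1-\frac2p,\ 1-\frac2q\Big\}<\mu+\frac1p<2 .
\end{equation}
Thus Krylov's interval survives for all $p$ and $q$, and the whole interval (\ref{full}) survives for $p,q\le2$. For $\mu=0$ and $p=q$ the uniform estimate holds precisely when $p<3$, in contrast with the whole space.

We also prove (\ref{est}) in the whole interval (\ref{full}), for all $p$ and $q$, if
\begin{equation}\label{mixed}
|(a^{1n},\dots,a^{n-1,n})|\le Ka^{nn}.
\end{equation}
Then $C$ depends on $A$ only through $K$. This contains (\ref{old}), because for bounded $A$ condition (\ref{mixed}) is automatic and $\partial_tu$ is found from the equation. Theorem 4 of \cite{KN} has a second estimate, in which the norms in $x$ and $t$ are taken in the opposite order. For $p\ne q$ it has no uniform version, see Remark \ref{tilde}.

As in \cite{KN}, where the idea is traced to V.A.~Solonnikov, we subtract from the Green function a part of the whole-space kernel (Sect.~\ref{S2} and \ref{S5}). The local regularity estimates used there are not uniform in $A$. We replace them by exact identities and estimate kernels in $L_1$ along the boundary (Sect.~\ref{S3}). The main difficulty is the boundary value $D_n^2u=-2\sum_{j<n}(a^{jn}/a^{nn})D_jD_nu$, whose coefficients are not controlled. A counting argument shows that, outside a few time intervals of each length, it is compensated by the tangential smoothing produced at other times. What remains is a boundary layer, which is small on average in time (Sect.~\ref{S4}). This layer is responsible for the new restrictions in (\ref{range}), as the examples in Sect.~\ref{S6} show.

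\medskip

We write $x=(x',x_n)$, $D=(D',D_n)$ and $\beta=\mu+1/p$. For a positive definite matrix $M$ we put $|v|_M=(M^{-1}v\cdot v)^{1/2}$; this norm decreases when $M$ increases. Positive constants $C$ and $\kappa$ never depend on $A$, except through $K$ where this is stated. They may change from one occurrence to the next, also between the two sides of an inequality.

\section{The estimate in the whole space}\label{S2}

We first specify the solution. Let $A\ge0$ be locally integrable with $a^{nn}>0$, let $W$ be a Wiener process, and put $X_r=x+\sqrt2\int_r^tA^{1/2}dW$ for $r\le t$. For smooth compactly supported $f$ we set
\begin{equation}\label{sol}
u(x,t)=\E\int_\zeta^tf(X_r,r)\,dr .
\end{equation}
Here $\zeta=-\infty$ in the whole space, and $\zeta=\sup\{r<t:X_r\notin\R^n_+\}$ for the Dirichlet problem. This is the usual Green potential of $f$.

If $A_k\to A$ in $L_{1,loc}$, the processes converge locally uniformly in probability. The last component of $X$ is a time-changed Brownian motion, so it changes sign immediately after reaching zero. Hence the solutions converge pointwise and boundedly. We call this property {\em stability}.

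The next statement is known; its proof is Krylov's argument from \cite{Kr94}.

\begin{prop}\label{whole}
Let $A\ge\Id$, $1<p,q<\infty$, and let $u_j$ be the solutions in $\R^n\times\R$ corresponding to finitely many $f_j\in C_0^\infty$. Then
$$
\Big\|\Big(\sum|D^2u_j|^p\Big)^{1/p}\Big\|_{p,q}\le C(n,p,q)\Big\|\Big(\sum|f_j|^p\Big)^{1/p}\Big\|_{p,q}.
$$
\end{prop}

\begin{proof}
For one function and $A=\Id$ this is the classical estimate for the heat equation, see \cite{Kr01}. For general $A$ put $Z_t=\sqrt2\int_0^t(A-\Id)^{1/2}dW$. Then $u(x,t)=\E v(x+Z_t,t)$, where $v$ solves the heat equation with right-hand side $f(x-Z_t,t)$, and these shifts preserve the norm. For several functions apply the result to $\sum f_j(x-jRe_1,t)$ and let $R\to\infty$.
\end{proof}

\section{The Green function and its derivatives}\label{S3}

In Sect.~\ref{S3} and \ref{S4} the matrix $A$ is smooth and $\nu=1$. We take $\int_0^ta^{nn}$ as the new time and keep the old letters. The equation becomes
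\begin{equation}\label{norm}
\partial_tu-a^{ij}D_iD_ju=\delta(t)f,\qquad a^{nn}\equiv1,\quad A\ge\delta(t)\Id,\quad0<\delta\le1 .
\end{equation}
The old time is measured by $dm=\delta(t)\,dt$. We put $c=(a^{1n},\dots,a^{n-1,n})$, so that (\ref{mixed}) reads $|c|\le K$. For $s<t$ we write
$$
T=t-s,\qquad\tau=m([s,t])\le T .
$$

Until the end of Sect.~\ref{S5}, the letters $x,y,z$ stand for the {\em last coordinates} of points. Let $G(x,y;t,s)$ be the Dirichlet Green function at ${\bf x}=(x',x)$ with pole ${\bf y}=(0,y)$, extended by zero outside the half-space. Let $G_0$ be the Green function of the whole space. We regard them as functions of $x'$ and as convolution operators in $\R^{n-1}$. Products of kernels are convolutions in $x'$, and $\|\cdot\|_p$ is the norm in $L_p(\R^{n-1})$. Put
\begin{gather*}
P(y;t,s)=\partial_xG(0,y;t,s),\qquad P^*(x;t,s)=\partial_yG(x,0;t,s),\\
H(r)=P^*(x;t,r)P(y;r,s),\qquad s<r<t .
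\end{gather*}
We have $0\le G\le G_0$, and integration in $x'$ gives the one-dimensional heat kernels. So, with $g_T(x)=(4\pi T)^{-1/2}e^{-x^2/4T}$ and $\ell_T(y)=yT^{-1}g_T(y)$,
$$
\|G\|_1=g_T(x-y)-g_T(x+y),\qquad\|P(y;t,s)\|_1=\|P^*(y;t,s)\|_1=\ell_T(y).
$$
Interchanging ${\bf x}$ and ${\bf y}$ gives the Green function for the matrix $A(s+t-\cdot)$. Thus each estimate in $x$ has a counterpart in $y$.

A solution of the homogeneous equation with initial data in $C_0^\infty(\R^n_+)$ is smooth up to the boundary and decays rapidly with its derivatives. If $w$ is a solution of the homogeneous equation with such smoothness and decay, but with arbitrary boundary values, Green's formula reads
\begin{equation}\label{green}
w(\cdot,x,t)=\int_0^\infty G(x,z;t,s)w(\cdot,z,s)\,dz+\int_s^tP^*(x;t,r)w(\cdot,0,r)\,dr .
\end{equation}

Fix $\eps\in(0,1/4)$ and put $R_x=\min\{1,x/\sqrt T\}$,
$$
Q_T(x,y)=T^{-1/2}(R_xR_y)^{1-\eps}e^{-\kappa(x-y)^2/T},\qquad
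\Pi_T(y)=T^{-1}R_y^{1-\eps}e^{-\kappa y^2/T}.
$$
In $Q_\rho$ and $\Pi_\rho$ the factors $R$ are computed with $\rho$ in place of $T$. Clearly $\ell_T\le C\Pi_T$, and $\Pi_\rho\le(T/\rho)^{(3-\eps)/2}\Pi_T$ for $\rho\le T$. Hence
\begin{equation}\label{elem}
\int_0^T\rho^{1/2}\Pi_\rho(y)\,d\rho\le CT^{3/2}\Pi_T(y);\qquad\mbox{also}\quad
\int_0^T\ell_\rho(x)\,d\rho\le Ce^{-\kappa x^2/T}.
\end{equation}

For an interval $I$ put $M(I)=\int_IA\,dt$.

\begin{lem}\label{first}
Let $M=M([s,t])$ and $v\in\R^n$. Then $\|v\cdot DG_0\|_1\le C|v|_M\,g_{2T}(x-y)$, and for $x,y>0$
\begin{gather}
\|G\|_1\le CQ_T(x,y),\qquad\|v\cdot DG\|_1\le C\big(|v|_M+|v_n|/x\big)Q_T(x,y),\label{d1}\\
\|v\cdot D(G-G_0)\|_1\le C|v|_MT^{-1/2}e^{-\kappa(|x|+|y|)^2/T}.\label{d2}
\end{gather}
Estimate {\rm(\ref{d2})} remains true if one of $x,y$ is negative. Moreover, $|v|_M\le\tau^{-1/2}|v|$.
\end{lem}

\begin{proof}
The last claim follows from $M\ge\tau\Id$. Put $d=|{\bf x}-{\bf y}|_M$. Since $G_0=(4\pi)^{-n/2}(\det M)^{-1/2}e^{-d^2/4}$, we have $\|d^NG_0\|_1\le C_Ng_{2T}(x-y)$ for all $N\ge0$. This gives the first claim, and (\ref{d2}) for $xy<0$. For $x,y>0$,
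$$
\|G\|_1\le\min\{1,xy/T\}\,g_T(x-y)\le CR_xR_y\,g_{2T}(x-y).
$$

Put $\eta=M^{-1}v$ and $k(r)=M([s,r])\eta$. If $u$ solves the homogeneous equation, so does $w=k(r)\cdot Du+\frac12(\eta\cdot{\bf x})u$; this is the Galilean symmetry. If $u$ vanishes on the boundary, then $w=k_nD_nu$ there. Hence (\ref{green}) gives
\begin{equation}\label{ident}
v\cdot DG=-\tfrac12\,\eta\cdot({\bf x}-{\bf y})\,G+\int_s^tk_n(r)H(r)\,dr .
\end{equation}
The same identity without the integral holds for $G_0$.

We have $|\eta\cdot({\bf x}-{\bf y})|\le|v|_Md$, and by H\"older's inequality
\begin{gather*}
\|d\,G\|_1\le\|d^{1/\eps}G_0\|_1^\eps\|G\|_1^{1-\eps}\le CQ_T(x,y),\\
\|d\,(G_0-G)\|_1\le Cg_{2T}(x-y)^{1/2}g_T(x+y)^{1/2}.
\end{gather*}
Since $a^{nn}=1$, the Cauchy inequality yields
$$
|k_n(r)|\le|v|_M\sqrt{r-s},\qquad|v_n-k_n(r)|\le|v|_M\sqrt{t-r}.
$$
Use the first bound on the left half of $[s,t]$ and the second on the right half. By (\ref{elem}), the norm of the integral in (\ref{ident}) is at most
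$$
C|v|_MT^{3/2}\Pi_T(x)\Pi_T(y)+C|v_n|e^{-\kappa x^2/T}\Pi_T(y),
$$
which proves (\ref{d1}). The same norm is also at most $|v|_M\sqrt T\,\ell_T(x+y)$, because $\int_0^T\ell_{T-\rho}(x)\ell_\rho(y)d\rho=\ell_T(x+y)$. This proves (\ref{d2}).
\end{proof}

Tangential smoothing is measured by the Schur complement $\Sigma(I)$ of the last diagonal entry of $M(I)$:
$$
\Sigma(I)\xi\cdot\xi=\min_{\lambda\in\R}\int_IA(\xi,-\lambda)\cdot(\xi,-\lambda)\,dt,\qquad\xi\in\R^{n-1}.
$$
For $b\in\R^{n-1}$ we have $|(b,0)|_{M(I)}=|b|_{\Sigma(I)}$. By the definition,
\begin{equation}\label{super}
\textstyle\sum\Sigma(I_k)\le\Sigma(I)\quad\mbox{for non-overlapping }I_k\subset I .
\end{equation}
The minimum is attained at $\lambda=c_I\cdot\xi$, where $c_I$ is the mean of $c$ over $I$. The integrand is not less than $(c\cdot\xi-\lambda)^2$, and not less than $\delta(|\xi|^2+\lambda^2)$. Therefore, for every interval $J\subset I$,
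\begin{gather}
\int_I|c-c_I|^2_{\Sigma(I)}dt\le n-1,\qquad|c_J-c_I|_{\Sigma(I)}\le|J|^{-1/2},\label{S1}\\
|c_I|_{\Sigma(I)}\le m(I)^{-1/2},\qquad|b|_{\Sigma(I)}\le m(I)^{-1/2}|b| .\label{Sb}
\end{gather}

\begin{lem}\label{tang}
For $b\in\R^{n-1}$ and $s<\sigma<r<\sigma'<t$,
\begin{align*}
\|b\cdot D'P(y;r,s)\|_1&\le C|b|_{\Sigma([s,\sigma])}\Big(\frac{r-s}{r-\sigma}\Big)^{\eps/2}\Pi_{r-s}(y),\\
\|b\cdot D'P^*(x;t,r)\|_1&\le C|b|_{\Sigma([\sigma',t])}\Big(\frac{t-r}{\sigma'-r}\Big)^{\eps/2}\Pi_{t-r}(x).
\end{align*}
\end{lem}

\begin{proof}
Write $P(y;r,s)=\int_0^\infty P(z;r,\sigma)G(z,y;\sigma,s)dz$, differentiate the second factor, and apply (\ref{d1}) and (\ref{A2}) from the Appendix. The second estimate follows by reversing time.
\end{proof}

The next lemma controls a derivative in the direction $c(r)$ without any bound on $c$. Denote by $\bar c(s,r)$ the mean of $c$ over $[s,(s+r)/2]$.

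\begin{lem}\label{key}
For $0<\rho\le T/2$,
$$
\int_{s+\rho/2}^{s+\rho}\|(c(r)-\bar c(s,r))\cdot D'H(r)\|_1dr\le C\rho^{1/2}(T/\rho)^{\eps/2}\,\Pi_T(x)\Pi_\rho(y).
$$
The integral over $[t-\rho,t-\rho/2]$ obeys the same estimate with $\Pi_\rho(x)\Pi_T(y)$ in place of $\Pi_T(x)\Pi_\rho(y)$.
\end{lem}

\begin{proof}
Let $J$ be a dyadic subinterval of $[s,t]$, and let $kJ$ be the concentric interval of length $k|J|$. If $7J\subset[s,t]$, let $J^-$ and $J^+$ be the left and right components of $[s,t]\setminus3J$, and put $\Sigma_J=\Sigma(J^-)+\Sigma(J^+)$. Call $J$ {\em good} if $7J\subset[s,t]$ and $\Sigma(5J)\le\Sigma_J$.

Step 1. {\em In each generation at most $10n$ intervals are not good.} At most six violate the inclusion. Split the others into five families, in each of which the intervals $5J$ do not overlap. For one family put $S=\sum\Sigma(5J)$. The numbers ${\rm tr}(S^{-1}\Sigma(5J))$ are positive and add up to $n-1$. So all but at most $2(n-1)$ of them are $\le1/2$. For these intervals $\Sigma(5J)\le S/2$, and (\ref{super}) gives
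$$
\Sigma(5J)\le S-\Sigma(5J)\le\Sigma_J .
$$
This proves the claim. It follows that the maximal good intervals cover $[s,t]$ up to a null set, and that at most $20n$ of them have any given length.

Step 2. {\em The estimate on a good interval.} Let $r\in J$. The interval $[s,(s+r)/2]$ lies in $J^-$ and is longer than $J$. The interval $J_0=5J\cap J^-$ has length $|J|$. Write
$$
c(r)-\bar c(s,r)=(c(r)-c_{5J})+(c_{5J}-c_{J_0})+(c_{J_0}-c_{J^-})+(c_{J^-}-\bar c(s,r)).
$$
Apply (\ref{S1}) with $I=5J$ to the first two terms and with $I=J^-$ to the last two. Since $\Sigma_J$ dominates both $\Sigma(5J)$ and $\Sigma(J^-)$, we get
$$
\int_J|c(r)-\bar c(s,r)|_{\Sigma_J}dr\le C|J|^{1/2}.
$$
Any $b\in\R^{n-1}$ is the sum of the vectors $b^\pm=\Sigma(J^\pm)\Sigma_J^{-1}b$, and $|b^\pm|_{\Sigma(J^\pm)}\le|b|_{\Sigma_J}$. In the convolution $H(r)$ let $b^-\cdot D'$ act on $P$ and $b^+\cdot D'$ on $P^*$. Lemma \ref{tang} gives
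$$
\|b\cdot D'H(r)\|_1\le C|b|_{\Sigma_J}(T/|J|)^{\eps/2}\,\Pi_{t-r}(x)\Pi_{r-s}(y).
$$

A good interval which meets the domain of integration has length at most $\rho$. By Step 1, the sum of $|J|^{1/2}(T/|J|)^{\eps/2}$ over such maximal good intervals is at most $C\rho^{1/2}(T/\rho)^{\eps/2}$. The lemma follows.
\end{proof}

Define $r_0$ by $m([s,r_0])=\tau/2$, put $r_1=\max\{r_0,(s+t)/2\}$, and introduce the {\em boundary layer}
$$
\Lambda(x,y;t,s)=-2\int_{r_1}^t(c(r)-\bar c(s,r))\cdot D'H(r)\,dr .
$$

\begin{thm}\label{kernel}
Put $\Lambda_{nn}=\Lambda$, and $\Lambda_{ij}=0$ for all other pairs of indices. Then for $x,y>0$
\begin{gather}
\|D_iD_jG-\Lambda_{ij}\|_1\le C\tau^{-1}R_x^{-1}Q_T(x,y),\label{K1}\\
\|D_iD_j(G-G_0)-\Lambda_{ij}\|_1\le C\tau^{-1}T^{-1/2}e^{-\kappa(x+y)^2/T}.\label{K2}
\end{gather}
If $|c|\le K$, both estimates hold with $\Lambda_{nn}=0$ and with $C$ depending on $K$.
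\end{thm}

\begin{proof}
Put $T_1=t-r_0$ and $T_2=r_0-s$; both are at least $\tau/2$. For $j<n$,
\begin{equation}\label{rep1}
D_iD_jG=\int D_iG(x,z;t,r_0)\,D_jG(z,y;r_0,s)\,dz .
\end{equation}
A solution of the homogeneous Dirichlet problem satisfies $D_n^2u=-2c\cdot D'D_nu$ on the boundary. Apply (\ref{green}) on $[r_0,t]$ to $w=D_n^2u$ and integrate by parts in $z$. This gives
\begin{equation}\label{rep2}
D_n^2G=-\int\partial_zG(x,z;t,r_0)\,\partial_zG(z,y;r_0,s)\,dz+B,
\end{equation}
where $B=-2\int_{r_0}^tc(r)\cdot D'H(r)\,dr$. The same formulas, without $B$, hold for $G_0$.

{\em The integrals in $z$.} By (\ref{d1}), the integrands in (\ref{rep1}) and (\ref{rep2}) have norms at most $CQ_{T_1}(x,z)Q_{T_2}(z,y)$ multiplied by
$$
\tau^{-1/2}(\tau^{-1/2}+x^{-1})\le2\tau^{-1}R_x^{-1}\qquad\mbox{and}\qquad\tau^{-1}+z^{-2},
$$
respectively. By (\ref{A1}) both integrals satisfy the bound in (\ref{K1}).

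Now subtract the corresponding integrands for $G_0$ and write $G=G_0+(G-G_0)$ in both factors. By Lemma \ref{first}, each of the three remaining products has norm at most
$$
C\tau^{-1}(T_1T_2)^{-1/2}\exp\big(-\kappa(x\pm|z|)^2/T_1-\kappa(y\mp|z|)^2/T_2\big)
$$
for one of the two choices of signs. Integration over $z\in\R$ gives the bound in (\ref{K2}).

{\em The boundary term.} It remains to show that
\begin{equation}\label{BL}
\|B-\Lambda\|_1\le C\tau^{-1}T^{1/2}e^{-\kappa x^2/T}\Pi_T(y),
\end{equation}
since this is majorized by the right-hand sides of (\ref{K1}) and (\ref{K2}). For $r\ge r_0$ put $\sigma=r-\tau/4$. Then $\sigma\ge(s+r)/2$ and $m([s,\sigma])\ge\tau/4$. By (\ref{S1}) and (\ref{Sb}), $|\bar c(s,r)|_{\Sigma([s,\sigma])}\le4\tau^{-1/2}$. Lemma \ref{tang} gives
\begin{equation}\label{barc}
\|\bar c(s,r)\cdot D'H(r)\|_1\le C\tau^{-1}(r-s)^{1/2}\,\ell_{t-r}(x)\Pi_{r-s}(y).
\end{equation}
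By (\ref{elem}), the integral of this over $[r_0,t]$ satisfies the bound in (\ref{BL}). If $|c|\le K$, then (\ref{Sb}) shows that (\ref{barc}) holds for $c(r)$ in place of $\bar c(s,r)$. Thus $B$ itself satisfies this bound, which proves the last assertion.

In general, we still have to estimate the integral of $(c(r)-\bar c(s,r))\cdot D'H(r)$ over $r_0\le r\le(s+t)/2$. Here $r-s\ge\tau/2$, so we apply Lemma \ref{key} with $\rho=2^{-l}T\ge\tau/2$, $l\ge1$. Each term is at most $C\rho^{-1}T^{3/2}\Pi_T(x)\Pi_T(y)$, and summation gives (\ref{BL}).
\end{proof}

\section{The estimate of the boundary layer}\label{S4}

Lemma \ref{key} bounds $\Lambda$ essentially by $1/x$ as $x\to0$, which is enough only for $\beta>1$. We shall improve this by averaging in $t$. The argument is modelled on Pisier's proof of the martingale inequality in uniformly convex spaces \cite{Pi}.

Fix $p\in(1,\infty)$ and a finite $\theta\ge\max\{p,2\}$. For a centered Gaussian vector $Y$ in $\R^{n-1}$ with covariance $\Sigma$ put
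$$
\N_\Sigma w=\E w(\cdot+Y),\qquad\osc_\Sigma w=\big(\E\|w(\cdot+Y)-w\|_p^\theta\big)^{1/\theta}.
$$
This seminorm is at most $2\|w\|_p$, and convolution with a probability measure does not increase it. Moreover,
\begin{gather}
\|w-\N_\Sigma w\|_p\le\osc_\Sigma w,\qquad\|b\cdot D'\N_\Sigma w\|_p\le|b|_\Sigma\osc_\Sigma w,\label{O1}\\
\osc_\Sigma w\le j\osc_{\Sigma/j^2}w\quad(j\in\mathbb N),\qquad
(\osc_{2\Sigma}w)^\theta\le C\big(\|w\|_p^\theta-\|\N_\Sigma w\|_p^\theta\big).\label{O2}
\end{gather}
Indeed, (\ref{O1}) follows from $b\cdot D'\N_\Sigma w=\E[(\Sigma^{-1}b\cdot Y)(w(\cdot+Y)-w)]$, and the first part of (\ref{O2}) is the triangle inequality. For the second part, recall that by the Clarkson and Hanner inequalities
$$
\big\|\tfrac12(w_1+w_2)\big\|_p^\theta\le\|w_1\|_p^\theta-C^{-1}\|w_1-w_2\|_p^\theta\qquad\mbox{if }\ \|w_1\|_p=\|w_2\|_p .
$$
Apply this to $w_i=w(\cdot+Y_i)$ with independent copies $Y_1,Y_2$ of $Y$, take the expectation, and use Jensen's inequality.

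\begin{lem}\label{layer}
For $T>0$ and $h\in L_p(\R^{n-1})$,
$$
\Big(\frac1T\int_{s+T}^{s+2T}\|\Lambda(x,y;t,s)h\|_p^\theta\,dt\Big)^{1/\theta}
\le CT^{-1/2}R_x^{\frac2\theta-1-2\eps}e^{-\kappa x^2/T}\,\Pi_T(y)\|h\|_p .
$$
\end{lem}

\begin{proof}
By scaling let $s=0$, $T=1$, $\|h\|_p=1$. Put $\rho_k=2^{-k}$, $E_k=[t-\rho_k,t-\rho_{k+1}]$ and
$$
\Lambda_k(t)=\int_{E_k\cap[t/2,t]}\|(c(r)-\bar c(0,r))\cdot D'H(r)h\|_p\,dr,\qquad k\ge0 .
$$
Then $\|\Lambda h\|_p\le2\sum\Lambda_k$. It suffices to prove that
\begin{equation}\label{goal}
\|\Lambda_k\|_{L_\theta(1,2)}\le C\rho_k^{\frac12+\frac1\theta-\eps}\,\Pi_{\rho_k}(x)\Pi_1(y),
\end{equation}
because
$$
\rho^{\frac12+\frac1\theta-\eps}\Pi_\rho(x)\le x^{\frac2\theta-1-2\eps}(x/\sqrt\rho)^{2-\frac2\theta+\eps}e^{-\kappa x^2/\rho},
$$
and this can be summed over $\rho=\rho_k$. For $k\le1$, (\ref{goal}) follows from Lemma \ref{key}. Let $k\ge2$.

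Step 1. {\em Separation of scales.} Put $t_0=0$, $t_l=t-\rho_l$ for $l\ge1$, and $\Sigma_l=\Sigma([t_l,t])$. For $r\in E_k$ write $c(r)-\bar c(0,r)=\sum_{l=0}^{k-1}\varphi_l(r)$, where
$$
\varphi_l=\bar c(t_{l+1},r)-\bar c(t_l,r)\quad(l\le k-2),\qquad\varphi_{k-1}=c(r)-\bar c(t_{k-1},r).
$$
Let $H_l(z,r)=P^*(x;t,r)P(z;r,t_l)$. We claim that
\begin{equation}\label{two}
\begin{gathered}
\int_{E_k}|\varphi_l|_{\Sigma_l}dr\le C\rho_k\rho_l^{-1/2},\\
\int_{E_k}\|\varphi_l\cdot D'H_l(z,r)\|_1dr\le C\rho_k\rho_l^{-1/2}\,\Pi_{\rho_k}(x)\Pi_{\rho_l}(z).
\end{gathered}
\end{equation}
For $l=k-1$ this follows from (\ref{S1}) and Lemma \ref{key} on $[t_{k-1},t]$. For $l\le k-2$ put $\sigma=(t_{l+1}+r)/2$. Both means in $\varphi_l$ are taken over subintervals of $[t_l,\sigma]$ of length at least $\rho_l/8$, and $r-\sigma\ge\rho_l/8$. Hence $|\varphi_l|_{\Sigma([t_l,\sigma])}\le C\rho_l^{-1/2}$ by (\ref{S1}), and Lemma \ref{tang} gives (\ref{two}).

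Split $w\in L_p$ into $\N_{\Sigma_l}w$ and $w-\N_{\Sigma_l}w$. Apply the first estimate in (\ref{two}) to the first part and the second estimate to the second part. By (\ref{O1}),
\begin{equation}\label{oscbound}
\int_{E_k}\|\varphi_l\cdot D'H_l(z,r)w\|_pdr\le C\rho_k\rho_l^{-1/2}\,\Pi_{\rho_k}(x)\Pi_{\rho_l}(z)\osc_{\Sigma_l}w .
\end{equation}

Step 2. {\em Smoothing before the time $t_l$.} Let $l\ge1$ and $S=\Sigma([0,t_l])$. Write $S=\sum_{i<n}b_i\otimes b_i$ with $|b_i|_S=1$. Then
$$
w=\N_{2S}w-\sum_i\int_0^1(b_i\cdot D')(b_i\cdot D'\N_{\lambda S})\N_{\lambda S}w\,d\lambda .
$$
The operator $b_i\cdot D'\N_{\lambda S}$ has norm at most $\lambda^{-1/2}$. So (\ref{d1}) gives
$$
\|G(z,y;t_l,0)w\|_p\le CQ_{t_l}(z,y)\int_0^1\|\N_{\lambda S}w\|_p\,\lambda^{-1/2}d\lambda .
$$
Taking $w=h(\cdot+Y)-h$ and using Minkowski's inequality, we find
$$
\osc_{\Sigma_l}\big(G(z,y;t_l,0)h\big)\le CQ_{t_l}(z,y)\,\omega_l(t),\qquad
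\omega_l(t)=\int_0^1\osc_{\Sigma_l}(\N_{\lambda S}h)\,\frac{d\lambda}{\sqrt\lambda}.
$$
Now $H(r)=\int_0^\infty H_l(z,r)G(z,y;t_l,0)dz$. Apply (\ref{oscbound}) and (\ref{A2}) for $l\ge1$, and (\ref{two}) with $z=y$ for $l=0$. With $\omega_0=1$ this yields
\begin{equation}\label{Lk}
\Lambda_k(t)\le C\rho_k\Pi_{\rho_k}(x)\Pi_1(y)\sum_{l<k}\rho_l^{-(1+\eps)/2}\omega_l(t).
\end{equation}

Step 3. {\em Averaging in $t$.} Fix $l\ge1$ and $\lambda\in(0,1)$, and put $j=\lceil\lambda^{-1/2}\rceil$. Let $t$ run through the points $t^*+i\rho_l$, $0\le i<2^l$, where $t^*\in[1,1+\rho_l)$. Denote the corresponding matrices $\Sigma_l$ and $S$ by $\Sigma^{(i)}$ and $S^{(i)}$. By (\ref{super}), $V_i:=\Sigma^{(0)}+\dots+\Sigma^{(i-1)}\le S^{(i)}$. Put $h_i=\N_{V_i/(2j^2)}h$, with $h_0=h$. By (\ref{O2}),
$$
\big(\osc_{\Sigma^{(i)}}(\N_{\lambda S^{(i)}}h)\big)^\theta\le\big(\osc_{\Sigma^{(i)}}h_i\big)^\theta
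\le Cj^\theta\big(\|h_i\|_p^\theta-\|h_{i+1}\|_p^\theta\big).
$$
The sum over $i$ telescopes. After integration in $t^*$ we see that the $L_\theta(1,2)$-norm of $\osc_{\Sigma_l}(\N_{\lambda S}h)$ is at most $C\rho_l^{1/\theta}\lambda^{-1/2}$. It is also at most $2$. Therefore
$$
\|\omega_l\|_{L_\theta(1,2)}\le C\int_0^1\min\{1,\rho_l^{1/\theta}\lambda^{-1/2}\}\frac{d\lambda}{\sqrt\lambda}\le C(1+l)\rho_l^{1/\theta}\le C\rho_l^{\frac1\theta-\frac\eps2}.
$$
Substitute this in (\ref{Lk}). As $\theta\ge2$, the sum is dominated by a constant times its last term, and (\ref{goal}) follows.
\end{proof}

\section{The weighted estimates}\label{S5}

We can now prove the main result. We use the Fefferman--Stein inequality \cite[Ch.~II]{St}: the Hardy--Littlewood maximal operator $\M$ is bounded in $L_a(\R;l_b)$ for $1<a,b<\infty$.

\begin{thm}\label{main}
Let $1<p,q<\infty$, and let $A\in L_{1,loc}(\R)$ satisfy {\rm(\ref{low})}. If $\mu$ satisfies {\rm(\ref{range})}, then for every $f\in C_0^\infty(\R^n_+\times\R)$ the solution of the Dirichlet problem for {\rm(\ref{eq})} obeys {\rm(\ref{est})} with $C=C(n,p,q,\mu)$.

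If $A$ also satisfies {\rm(\ref{mixed})}, then {\rm(\ref{est})} holds for all $\mu$ subject to {\rm(\ref{full})}, with $C=C(n,p,q,\mu,K)$.
\end{thm}

\begin{proof}
By scaling, $\nu=1$. Mollification preserves (\ref{low}) and (\ref{mixed}). By stability and lower semicontinuity of the norm we may assume that $A$ is smooth, and pass to (\ref{norm}). The norms in time are now taken with respect to $m$, and
$$
D^2u(\cdot,x,t)=\int_{-\infty}^t\int_0^\infty D^2G(x,y;t,s)f(\cdot,y,s)\,dy\,dm(s).
$$
Here $D^2$ is a fixed second derivative. In this proof $\Lambda$ denotes the corresponding kernel $\Lambda_{ij}$ of Theorem \ref{kernel}, which is taken to be zero under (\ref{mixed}).

Choose $\eps$ with $\eps<\beta<2-\eps$. Under (\ref{range}), choose also $\theta>\max\{p,q,2\}$ and decrease $\eps$ so that
\begin{equation}\label{theta}
\beta-1+2/\theta-2\eps>0 .
\end{equation}
Let $\psi_j\ge0$ be a smooth partition of unity on $(0,\infty)$ with ${\rm supp}\,\psi_j\subset[2^{j-1},2^{j+1}]$, and put $\chi(x,y)=\sum_j{\bf 1}_{[2^{j-2},2^{j+2}]}(x)\psi_j(y)$. Then $0\le\chi\le1$, $\chi=1$ for $1/2\le x/y\le2$, and $\chi=0$ unless $1/8\le x/y\le8$. Write
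$$
D^2G=\chi D^2G_0+{\cal K}+\Lambda .
$$

Step 1. {\em The singular part.} Let $u_j$ be the whole-space solutions corresponding to $2^{j\mu}\psi_jf$. The contribution of $\chi D^2G_0$ to $x^\mu D^2u$ is pointwise at most $C(\sum|D^2u_j|^p)^{1/p}$. Proposition \ref{whole}, in the old time, gives the required estimate.

The other two parts are estimated by duality. Let $\|\phi\|_{p',q'}=1$, and let $F_j(s)$ and $\Phi_i(t)$ be the norms of $y^\mu f(\cdot,s)$ in $L_p$ and of $\phi(\cdot,t)$ in $L_{p'}$ over the layers $2^j\le y<2^{j+1}$ and $2^i\le x<2^{i+1}$. We split the pairing with $\phi$ according to these layers and to the condition $2^k\le t-s<2^{k+1}$. On each piece, H\"older's inequality in $x$ and $y$ turns the weight $(x/y)^\mu$ into
$$
(x/y)^\mu x^{1/p}y^{1/p'}=(x/y)^\beta y .
$$
Put $X=2^{i-k/2}$, $Y=2^{j-k/2}$ and $\gamma_{ijk}=2^{-\gamma(|i-k/2|+|j-k/2|)}$ with a small $\gamma>0$. Since $\sum_k\gamma_{ijk}\le C2^{-\gamma|i-j|/2}$, for all sequences $\xi_j,\eta_i\ge0$
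\begin{equation}\label{schur}
\sum_{i,j,k}\gamma_{ijk}\,\xi_j\eta_i\le C\|\xi\|_{l_p}\|\eta\|_{l_{p'}}.
\end{equation}

Step 2. {\em The kernel ${\cal K}$.} We have
$$
{\cal K}=(1-\chi)(D^2G-\Lambda)+\chi\big(D^2(G-G_0)-\Lambda\big).
$$
Where $\chi\ne1$, $|x-y|\ge\frac12\max\{x,y\}$. So Theorem \ref{kernel} gives on each piece
$$
(x/y)^\beta y\,\|{\cal K}\|_1\le C\tau^{-1}\big(X^{\beta-\eps}Y^{2-\beta-\eps}+\chi Y\big)e^{-\kappa(X^2+Y^2)}\le C\tau^{-1}\gamma_{ijk}.
$$
By Lemma \ref{hilbert} from the Appendix, the pairing is at most
$$
C\sum_{i,j,k}\gamma_{ijk}\int\M_mF_j\,\M_m\Phi_i\,dm .
$$
In the old time $\M_m$ is the usual maximal operator. By (\ref{schur}) and the Fefferman--Stein inequality, this sum is at most $C\|x^\mu f\|_{p,q}$. The second assertion of the theorem is proved.

Step 3. {\em The boundary layer.} Fix $s$ and apply H\"older's inequality in $t$ and Lemma \ref{layer} with $T=2^k$. The resulting factor is
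\begin{multline*}
(x/y)^\beta y\,T^{1/2}R_x^{\frac2\theta-1-2\eps}e^{-\kappa x^2/T}\Pi_T(y)\\
\le CX^{\beta-1+\frac2\theta-2\eps}Y^{2-\beta-\eps}e^{-\kappa(X^2+Y^2)}\le C\gamma_{ijk},
\end{multline*}
by (\ref{theta}). Since $\theta'<p'$, Minkowski's inequality allows us to move the $L_{p'}$-norm of $\phi$ in $x$ inside the $L_{\theta'}$-mean in $t$. Hence the pairing is at most
$$
C\sum_{i,j,k}\gamma_{ijk}\int_\R\delta(s)F_j(s)\,\big(\M[(\delta\Phi_i)^{\theta'}](s)\big)^{1/\theta'}ds,
$$
where $\M$ is now taken with respect to $dt$. Both $p'/\theta'$ and $q'/\theta'$ exceed $1$. By (\ref{schur}) and the Fefferman--Stein inequality, the sum is at most
$$
C\|\delta F\|_{L_q(dt;\,l_p)}\|\delta\Phi\|_{L_{q'}(dt;\,l_{p'})}.
$$
Finally, $\delta^q\le\delta$ and $\delta^{q'}\le\delta$, so this does not exceed $C\|x^\mu f\|_{p,q}$.
\end{proof}

\begin{Rem}\rm
The map $f\mapsto D^2u$ extends by continuity to all $f$ with $x_n^\mu f\in L_{p,q}$. If (\ref{low}) is replaced by $A(t)\ge\lambda(t)\Id$ with $\lambda>0$ a.e., the change of time $t\mapsto\int_0^t\lambda$ gives, under the same conditions on $\mu$,
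$$
\int\|x_n^\mu D^2u(\cdot,t)\|_{L_p}^q\,\lambda(t)\,dt\le C\int\|x_n^\mu f(\cdot,t)\|_{L_p}^q\,\lambda(t)^{1-q}\,dt .
$$
This is the half-space counterpart of the estimate in \cite{KK18}.
\end{Rem}

\section{Necessity of the conditions}\label{S6}

Here we return to the notation $x=(x',x_n)$.

\begin{thm}\label{sharp}
Let $n\ge2$ and $1<p,q<\infty$. Suppose that {\rm(\ref{est})} holds with one constant for all $f\in C_0^\infty(\R^n_+\times\R)$ and all bounded piecewise constant matrices $A\ge\frac12\Id$. Then $\mu$ satisfies {\rm(\ref{range})}.
\end{thm}

\begin{proof}
The necessity of $0<\beta<2$ is known, and is seen for $A=\Id$. If $f\ge0$, $f\not\equiv0$, then $D_1D_nu$ does not vanish identically on the boundary, so the left-hand side of (\ref{est}) is infinite for $\beta\le0$. For $\beta\ge2$ take $f=L^{-1}\sum_{i=1}^L4^i\varphi(2^ix_n)\psi(x',t)$ with nonzero nonnegative $\varphi\in C_0^\infty(1,2)$ and $\psi\in C_0^\infty$. As $L\to\infty$, $\|x_n^\mu f\|_{p,q}\to0$, while $u$ tends to a positive multiple of the solution with boundary values $\psi$. The second derivatives of that solution are not all zero.

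Assume now that $0<\beta\le1-2/\max\{p,q\}$.

Step 1. {\em A small source producing a linear profile.} Take $\varphi\in C_0^\infty((1,2)\times(-4,-1))$, $\varphi\ge0$. Let $v(x_n)$ be the value at $t=0$ of the solution of the heat equation on the half-line with source $\varphi$ and zero Dirichlet data. Normalize $\varphi$ by $v'(0)=1$. Take a nonzero $\psi\in C_0^\infty(\{1<|x'|<2\})$ and put
$$
f_L=\frac{\psi(x')}L\sum_{i=1}^L2^{-i}\varphi(2^{-i}x_n,4^{-i}t),\qquad F(t)=\|x_n^\mu f_L(\cdot,t)\|_{L_p}.
$$
Then $F(t)\le CL^{-1}2^{i(\beta-1)}$ for $4^i\le-t<4^{i+1}$, $1\le i\le L$, and $F=0$ elsewhere.

If $\beta\le1-2/q$, then $\int F^qdt\le CL^{1-q}$, and we put $N=1$. Otherwise $\beta\le1-2/p$, so $\sum_{k\in\mathbb Z}F(t-k)^p\le CL^{1-p}$ for all $t$, and we put $N=4^{L+1}$. In both cases
\begin{equation}\label{small}
\int\Big(\sum_{k=1}^NF(t-k)^p\Big)^{q/p}dt\le N\epsilon_L,\qquad\epsilon_L\to0\ \ \mbox{as }L\to\infty .
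\end{equation}

Let $A_1=\Id+\frac12(e_1\otimes e_n+e_n\otimes e_1)$. Let $U_L$ be the solution (\ref{sol}) with source $f_L$ for the matrix equal to $e_n\otimes e_n$ for $t<0$ and to $A_1$ for $t>0$. Then
$$
U_L(x,0)=\psi(x')\,L^{-1}\sum_{i=1}^L2^iv(2^{-i}x_n).
$$
This is bounded by $Cx_n|\psi(x')|$ and tends to $x_n\psi(x')$. So for $t>0$ the functions $U_L$ converge to the solution $U$ of
$$
\partial_tU=\Delta U+D_1D_nU,\qquad U|_{x_n=0}=0,\qquad U|_{t=0}=x_n\psi(x').
$$
We claim that $D_n^2U\not\equiv0$ for $0<t<1$. Otherwise $U=x_n\Psi(x',t)$, and the equation reads $x_n(\partial_t-\Delta')\Psi=D_1\Psi$. Then $D_1\Psi=0$, whence $D_1\psi=0$, which is false.

Step 2. {\em Successive stretchings.} For $\lambda>2$ put $S_k={\rm diag}(\lambda^k,\dots,\lambda^k,1)$. Let $A=S_kA_1S_k$ for $k<t<k+1$, $1\le k\le N$, and $A=\Id$ otherwise. Then $A\ge\frac12\Id$. Let $u_k$ be the solution with source
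$$
f^{(k)}=\lambda^{-k(n-1)/p}f_L(x'/\lambda^k,x_n,t-k),
$$
and put $u=\sum u_k$, $f=\sum f^{(k)}$. The sources have disjoint supports in $x'$, so $\|x_n^\mu f\|_{p,q}^q\le N\epsilon_L$ by (\ref{small}).

Fix $k$, pass to the variables $(x'/\lambda^k,x_n,t-k)$, and multiply all functions by $\lambda^{k(n-1)/p}$. This preserves the norm of $x_n^\mu D_n^2u$. Let $\lambda\to\infty$ and consider new times less than $1$. The transformed matrix tends to the matrix of Step 1, so $u_k\to U_L$ by stability. For $j>k$ the transformed $u_j$ is $O(\lambda^{(k-j)(n-1)/p})$ in $L_\infty$. For $j<k$ it is $O(\lambda^{(j-k)(n-1)/p'})$ in $L_1(\R^n_+)$. Thus the transformed $u$ tends to $U_L$ in distributions.

By lower semicontinuity on each of the $N$ intervals $(k,k+1)$ and by (\ref{est}),
$$
N\int_0^1\|x_n^\mu D_n^2U_L(\cdot,t)\|_{L_p}^qdt\le\liminf_{\lambda\to\infty}\|x_n^\mu D_n^2u\|_{p,q}^q\le CN\epsilon_L .
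$$
Letting $L\to\infty$, we get $D_n^2U=0$ for $0<t<1$. This contradicts Step 1.
\end{proof}

\begin{Rem}\label{tilde}\rm
For $p\ne q$ the analog of (\ref{est}) in $L_p(dx;L_q(dt))$ is not uniform in $A$ for any $\mu$. Otherwise, moving $f$ away from the boundary, we would get a uniform unweighted estimate in $\R^n$. Take finitely many $h_j\in C_0^\infty(\R^n)$, unit vectors $l_j\perp\xi_j$, and a nonzero $\varphi\in C_0^\infty(0,1)$, $\varphi\ge0$. Put
$$
f=\sum_jh_j(x/R)\,e^{i\xi_j\cdot x}\varphi(t-jS),
$$
and let $A=\Id+R^2\,l_j\otimes l_j$ for $1<t-jS<2$, $A=\Id$ otherwise. The Fourier transform shows that, as $R,S\to\infty$,
$$
e^{-iR\xi_j\cdot x}(\Delta u)(Rx,jS+t)\to-C_\varphi e^{-t}{\cal A}_jh_j(x),\qquad2<t<3,
$$
where ${\cal A}_j=\exp((l_j\cdot D)^2)$ and $C_\varphi>0$. Hence we would have
$$
\Big\|\Big(\sum|{\cal A}_jh_j|^q\Big)^{1/q}\Big\|_{L_p}\le C\Big\|\Big(\sum|h_j|^q\Big)^{1/q}\Big\|_{L_p}.
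$$
This is refuted by C.~Fefferman's argument with the Besicovitch set \cite[Ch.~X]{St}. For each $\epsilon>0$ there are rectangles $R_j$ of length $1$ in directions $l_j$ and of total area $1$, such that $|\bigcup R_j|<\epsilon$ and the rectangles $R_j'=R_j+2l_j$ are disjoint. For $n>2$ multiply them by a unit cube. We have ${\cal A}_j{\bf 1}_{R_j'}\ge C^{-1}$ on $R_j$, and vice versa. Take $h_j={\bf 1}_{R_j'}$ if $p>q$ and $h_j={\bf 1}_{R_j}$ if $p<q$. H\"older's inequality gives $1\le C\epsilon^{|1/p-1/q|}$, which is impossible.
\end{Rem}

\section{Appendix. Two integral inequalities}

\begin{lem}
Let $T=T_1+T_2$ with $T_1,T_2>0$. Then, with a smaller $\kappa$ on the right,
\begin{gather}
\int_0^\infty\Big(1+\frac{\min\{T_1,T_2\}}{z^2}\Big)Q_{T_1}(x,z)Q_{T_2}(z,y)\,dz\le CQ_T(x,y),\label{A1}\\
\int_0^\infty\Pi_{T_1}(z)Q_{T_2}(z,y)\,dz\le C(T/T_1)^{\eps/2}\,\Pi_T(y).\label{A2}
\end{gather}
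\end{lem}

\begin{proof}
In (\ref{A1}) we may assume by symmetry and scaling that $T_2=1\le T_1$. The function $\varrho(z)=\min\{1,z/\sqrt{T_1}\}/\min\{1,z\}$ is at least $T_1^{-1/2}$ and has Lipschitz constant $T_1^{-1/2}$. Hence $\varrho(z)\le\varrho(y)(1+|z-y|)$. Also,
$$
(x-z)^2/T_1+(z-y)^2\ge(x-y)^2/T .
$$
Therefore the integrand is at most
$$
CQ_T(x,y)\,(1+z^{-2})\min\{1,z\}^{2-2\eps}(1+|z-y|)e^{-\kappa(z-y)^2}.
$$
Since $\eps<1/2$, integration in $z$ gives (\ref{A1}). To get (\ref{A2}), divide (\ref{A1}) by $x^{1-\eps}$, let $x\to0$, and use Fatou's lemma.
\end{proof}

The next lemma is a localized form of Hilbert's inequality. We denote by $\M_m$ the uncentered maximal operator with respect to $m$.

\begin{lem}\label{hilbert}
For $F,\Phi\ge0$ and $L>0$,
$$
\iint_{L\le t-s<2L}\frac{F(s)\Phi(t)}{m([s,t])}\,dm(s)\,dm(t)\le C\int_\R\M_mF\,\M_m\Phi\,dm,
$$
where $C$ is an absolute constant.
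\end{lem}

\begin{proof}
For every pair $(s,t)$ in the domain there is $r\in L\mathbb Z$ with $r-2L\le s\le r<t\le r+2L$. Fix $r$, and consider first the pairs with $m([s,r])\le m([r,t])$. For a given $t$ these $s$ lie in an interval containing $t$ of measure at most $2m([r,t])$. So the integral in $s$ of $F(s)/m([s,t])$ is at most $2\M_mF(t)$. The other pairs are treated symmetrically. Since $F\le\M_mF$ and $\Phi\le\M_m\Phi$ a.e., the contribution of $r$ is at most $2\int_{r-2L}^{r+2L}\M_mF\,\M_m\Phi\,dm$. It remains to sum over $r$.
\end{proof}

\end{document}
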